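\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[A counterexample to the invariant cycle theorem over $\Z$]{An elementary counterexample to the invariant cycle theorem over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of a paper of Arapura, Greer and Zhang asserts that, in some semistable degeneration of surfaces with $p_g=q=1$ and torsion-free cohomology, an invariant integral class of degree two does not extend to the total space. We give a short topological proof. Our family is defined by one explicit rational function on a $\PP^1\times\PP^1$-bundle over an elliptic curve, and the obstruction is a parity. A second function on the same threefold gives the failure of the global theorem, for a divisor class.

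We also show that any such local example must have torsion in the first homology of its dual complex. The semistable family originally proposed has none, so a change of example is necessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{semistable family} we mean a projective morphism $f:\cX\to\Delta$ from a complex manifold to a disk, smooth over $\Delta^*$, whose central fiber $X_0$ is a reduced simple normal crossing (SNC) divisor. We write $X_t$ for a smooth fiber and $T$ for the monodromy. The following theorem is due to Clemens and Schmid \cite{Cle77}, with another proof by Deligne \cite{Del80}.

\begin{theorem}[LICT$_\Q$]\label{thm_Q}
For a semistable family, the image of $H^n(\cX,\Q)\to H^n(X_t,\Q)$ is the invariant subspace $H^n(X_t,\Q)^T$.
\end{theorem}

Arapura, Greer and Zhang \cite{AGZ} studied its integral form.

\begin{question}[LICT$_\Z$]
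Is $H^n(\cX,\Z)\to H^n(X_t,\Z)^T$ onto for every semistable family?
\end{question}

\subsection{Positive results}
The answer is yes for K3 surfaces, by work of Friedman and Scattone \cite{Fri84,FS86}. More generally it is yes for $n=1$, and for $n=2$ when $q(X_t)=0$ \cite[Theorems 1.3 and 1.4]{AGZ}. We add a criterion in terms of the dual complex, which indicates where to look for a counterexample.

\begin{proposition}\label{prop_dual}
Consider a semistable family of surfaces, and let $\Gamma$ be the dual complex of $X_0$. The cokernel of $H^2(\cX,\Z)\to H^2(X_t,\Z)^T$ embeds in the torsion subgroup of $H^2(\Gamma,\Z)$. In particular, \textup{LICT}$_\Z$ holds in degree $2$ if $H_1(\Gamma,\Z)$ is torsion-free.
\end{proposition}

\subsection{Negative results}
Our main purpose is to give a simple proof of the following statement, which is \cite[Theorem 1.5]{AGZ}.

\begin{theorem}\label{thm_main}
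There is a semistable family $\cX\to\Delta$, whose smooth fibers are surfaces with $p_g=q=1$ and torsion-free cohomology, for which
\[H^2(\cX,\Z)\to H^2(X_t,\Z)^T\]
is not onto.
\end{theorem}

The only earlier argument we know is that of \cite{AGZ}. It compares the transcendental lattices of several K3 surfaces, using Shioda--Inose structures, classifications of elliptic fibrations, limit mixed Hodge structures and semistable reduction. We need none of these. Our tools are adjunction, the Lefschetz hyperplane theorem, and the Mayer--Vietoris and Wang sequences.

Our family is also different, and it has to be. In Appendix \ref{sec_dual} we show that the semistable family of \cite{AGZ} has $H_1(\Gamma,\Z)=\Z$, so that it \emph{satisfies} LICT$_\Z$ in degree $2$, and we locate the gap in the argument given there. Our family has $\Gamma=\mathbb{RP}^2$. The proof of Theorem \ref{thm_main} is independent of the appendix and uses no result of \cite{AGZ}.

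\subsection{Global invariant cycle theorem}
Over a projective base, every rational class invariant under the global monodromy extends to the total space \cite[4.1.1]{Del71}. The failure of this over $\Z$ is stated in \cite[Theorem 1.7]{AGZ}, where it is deduced from the local example. We prove it with the added feature that the class is algebraic. This answers negatively the question on divisor classes raised in \cite[Appendix C]{AGZ}.

\begin{theorem}\label{thm_global}
There are a smooth projective threefold $\cX$, a morphism $\cX\to B$ onto a smooth projective curve with reduced SNC fibers, and a divisor class $\alpha\in H^2(X_t,\Z)$ on a smooth fiber, such that $\alpha$ is invariant under the global monodromy and is not the restriction of a class in $H^2(\cX,\Z)$.
\end{theorem}

\subsection{The construction}
Let $E'\to E$ be an \'etale double cover of elliptic curves, and let $w$ be a function of degree two on $E'$ that changes sign under the deck transformation. The surface $X_t$ in Theorem \ref{thm_main} is the quotient of
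\[
\Big\{\,w(z)\cdot\frac{x^2-1}{x}\cdot\frac{y^2-1}{y^2+1}=t\,\Big\}\subset E'\times\PP^1\times\PP^1
\]
by the involution that acts as the deck transformation on $z$ and changes the signs of $x$ and $y$. The map to $E$ lifts to $E'$ on each component of $X_0$. Consequently a primitive class $a\in H^1(X_t,\Z)$ becomes divisible by $2$ on every component. The halves of $a$ are the residues of a class on $\cX\smallsetminus X_0$, and the restriction of that class to $X_t$ cannot be extended.

Several ingredients have precedents. Comparing the Wang sequence with the sequence of the pair $(\cX,\cX\smallsetminus X_0)$ is the method used for the positive results in \cite{Fri84} and \cite[Proposition 4.1]{AGZ}. Resolving a pencil by blowing up its base curves one at a time is classical. The configuration of components, an octahedron modulo the antipodal map, is modeled on type III degenerations of Enriques surfaces \cite{Mor81}. Alexandrou \cite{Ale26} uses the Albanese maps of the components of a degenerate bielliptic surface to obtain a different integral obstruction, to universal zero-cycles.

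\subsection{Additional questions}
The family of \cite{AGZ} was designed to have constant period map on $H^2$. This is not part of Theorem \ref{thm_main}, and we do not claim it for our family. Is there a counterexample with that property? Can the fibers in Theorem \ref{thm_global} be chosen with $p_g=1$?

\subsection*{Outline}
Section \ref{sec_prelim} fixes notation and treats pencils. We build the family in Section \ref{sec_family} and prove Theorem \ref{thm_main} in Section \ref{sec_local}. Theorem \ref{thm_global} is proved in Section \ref{sec_global}. Appendix \ref{sec_dual} contains the proof of Proposition \ref{prop_dual} and the comparison with \cite{AGZ}.

\section{Preliminaries}\label{sec_prelim}

From now on, homology and cohomology have integer coefficients unless we say otherwise.

\subsection{Two exact sequences}\label{subsec_sequences}
Let $f:\cX\to\Delta$ be a semistable family of surfaces, with $X_0=\sum V_i$, and put $\cX^*=\cX\smallsetminus X_0$. Recall that $\cX$ deformation retracts onto $X_0$ \cite{Cle77}. The pair $(\cX,\cX^*)$ gives an exact sequence
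\begin{equation}\label{eq_pair}
H^2(\cX)\to H^2(\cX^*)\xrightarrow{\ \delta\ }H^3(\cX,\cX^*)\to H^3(\cX).
\end{equation}
The Thom isomorphisms for the $V_i$ give Gysin maps $j_i:H^k(V_i)\to H^{k+2}(\cX,\cX^*)$, which are linear over $H^*(\cX)$. Let $\theta\in H^1(\cX^*)$ be the pullback of the generator of $H^1(\Delta^*)$. Since $f$ vanishes to order one along each $V_i$, the class $\mu=\delta\theta\in H^2(\cX,\cX^*)$ equals $\sum j_i(1)$. Hence
\begin{equation}\label{eq_mu}
\delta(\theta\cup c)=\mu\cup c=\sum_i j_i(c|_{V_i})\qquad\text{for } c\in H^*(\cX).
\end{equation}
Classes in $H^6(\cX,\cX^*)$ have compact support and can be integrated. As $X_0$ and $X_t$ are homologous in $\cX$,
\begin{equation}\label{eq_int}
\int_\cX\mu\cup\gamma=\int_{X_0}\gamma=\int_{X_t}\gamma\qquad\text{for }\gamma\in H^4(\cX).
\end{equation}
The second sequence is the Wang sequence
\begin{equation}\label{eq_Wang}
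H^1(X_t)\to H^2(\cX^*)\to H^2(X_t)\xrightarrow{T-I}H^2(X_t).
\end{equation}
For $c\in H^1(\cX)$, its first map sends $c|_{X_t}$ to $\pm\,\theta\cup c$.

\subsection{Resolving a pencil}
A \emph{double curve} of an SNC surface is a connected component of the intersection of two of its components.

\begin{lemma}\label{lem_pencil}
Let $f$ be a nonconstant rational function on a smooth projective threefold $P$, with divisor of zeros $D=\sum D_i$ and divisor of poles $D'$. Assume that $D+D'$ is reduced and SNC. Let $F_t$ be the member $f=t$ of the pencil spanned by $D$ and $D'$. After a sequence $\cY\to P$ of blow-ups of smooth curves lying over $D\cap D'$, the function $f$ becomes a morphism $\cY\to\PP^1$ whose fibers $Y_t$ have the following properties.
\begin{enumerate}
\item[(i)] $Y_0$ and $Y_\infty$ are reduced and SNC, and are the strict transforms of $D$ and $D'$. The component $V_i$ of $Y_0$ is obtained from $D_i$ by blowing up points, and $V_i\cap V_j\cong D_i\cap D_j$ for $i\ne j$.
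\item[(ii)] For $t\neq0,\infty$, the surface $F_t$ is smooth along $D\cap D'$, and $Y_t\cong F_t$.
\item[(iii)] Let $C$ be a double curve of $Y_0$ whose image in $P$ meets $D'$. Some $V_i$ containing $C$ carries a divisor class of degree $1$ on $C$ and of degree $0$ on all other double curves in $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be an irreducible component of $D\cap D'$. Near any point of $Z$ there are coordinates $u,v,s$ in which $Z=\{u=v=0\}$ and $f$ has one of the three forms in the first row below. The other rows show $f$ in the two charts of the blow-up of $Z$.
\[
\begin{array}{c|ccc}
\text{on }P& u/v & us/v & u/(vs)\\ \hline
u=u_1v & u_1 & u_1s & u_1/s\\
v=v_1u & 1/v_1 & s/v_1 & 1/(v_1s)
\end{array}
\]
Thus the new divisor of $f$ is the strict transform of $D-D'$, the hypotheses still hold, and $D\cap D'$ has one component fewer. Each component of $D$ is unchanged or blown up at finitely many points, and the double curves are replaced by their strict transforms. We repeat until $D$ and $D'$ are disjoint. This gives the morphism and (i).

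For $t\ne0,\infty$, the local equation of $F_t$ is $u=tv$, $us=tv$ or $u=tvs$. So $F_t$ is smooth along $Z$ and contains $Z$ as a Cartier divisor. Its strict transform, which is the new $F_t$, is therefore isomorphic to it. This gives (ii).

For (iii), choose a point $p\in D'$ on the image of $C$. No other double curve of $D$ passes through $p$. At the first step whose center contains $p$, we are in the middle column, with $C=\{u=s=0\}$. This step blows up the component $\{s=0\}$ of $D$ at $p$. The exceptional curve meets the strict transform of $C$ once, transversally, and misses the other double curves. Its pullback to the corresponding $V_i$ is the required class.
\end{proof}

\section{A surface degeneration}\label{sec_family}

\subsection{The ambient threefold}\label{subsec_P}
Let $E=\C/(\Z+i\Z)$ and $E'=\C/(2\Z+i\Z)$, and put
\[
P=(E'\times\PP^1\times\PP^1)/\iota,\qquad \iota(z,x,y)=(z+1,-x,-y).
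\]
The involution $\iota$ is free, so $P$ is a smooth projective threefold. The projection $\pi:P\to E$ is a $\PP^1\times\PP^1$-bundle. Multiplying $x$ and $y$ by $(-1)^{\operatorname{Re}z}=\exp(\operatorname{Re}z\cdot\log(-1))$ gives a diffeomorphism $P\cong E\times\PP^1\times\PP^1$ over $E$. In particular $H^*(P)$ is torsion-free and $H_1(P)\cong H_1(E)$. We also write $\pi$ for the induced map to $E$ from any variety over $P$.

A \emph{slice} is a fiber of one of the three projections of $E'\times\PP^1\times\PP^1$. Every slice is either preserved by $\iota$ or disjoint from its image. So an $\iota$-invariant finite union of slices descends to an SNC divisor on $P$. This divisor is ample if slices in all three directions occur.

By Abel's theorem there is a rational function $w$ on $E'$ with divisor $(0)+(1)-(\frac i2)-(1+\frac i2)$. This divisor is invariant under $z\mapsto z+1$, so $w(z+1)=\pm w(z)$. The sign is minus, since $E$ has no function of degree one.

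\subsection{The family}
The function
\begin{equation}\label{eq_f}
f=w(z)\cdot\frac{x^2-1}{x}\cdot\frac{y^2-1}{y^2+1}
\end{equation}
is $\iota$-invariant, because its first two factors change sign and the third does not. We view it as a function on $P$. Upstairs, its zeros and poles are simple and lie along slices, so Lemma \ref{lem_pencil} applies. The divisor of zeros is the ample divisor $D=D_1+D_2+D_3$, where
\begin{align*}
D_1&=\{x=\pm1\}/\iota\cong E'\times\PP^1,\\
D_2&=\{y=\pm1\}/\iota\cong E'\times\PP^1,\\
D_3&=\pi^{-1}(0)\cong\PP^1\times\PP^1.
\end{align*}
Let $f:\cY\to\PP^1$ be the resulting morphism. Take a disk $\Delta$ about $0$ containing no other critical value, and set $\cX=f^{-1}(\Delta)$. This is a semistable family with $X_0=V_1+V_2+V_3$.

\begin{proposition}\label{prop_family}
The family $\cX\to\Delta$ has the following properties.
\begin{enumerate}
\item[(a)] $\pi^*:H^1(E)\to H^1(X_t)$ is an isomorphism.
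\item[(b)] On each component of $X_0$, the map $\pi$ lifts to $E'$.
\item[(c)] $X_t$ has $p_g=q=1$ and torsion-free cohomology.
\item[(d)] $H^3(\cX)$ is torsion-free.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem_pencil}(ii), $X_t$ is a smooth divisor in $P$ linearly equivalent to $D$, hence ample. By the Lefschetz hyperplane theorem it is connected, and $H_1(X_t)\cong H_1(P)\cong H_1(E)$.

(b) On $D_1$ and $D_2$ the lift is the projection to $E'$. On $D_3$ the map $\pi$ is constant.

(c) Since $H_1(X_t)\cong\Z^2$, we have $q=1$, and the cohomology is torsion-free by universal coefficients and Poincar\'e duality. The form
\[dz\wedge\frac{dx}{x^2-1}\wedge\frac{dy}{y^2-1}\]
is $\iota$-invariant, so $K_P\sim-D_1-D_2$. By adjunction, $K_{X_t}\sim D_3|_{X_t}$ is the pullback of a point of $E$. The general fiber of $X_t\to E$ is a curve of bidegree $(2,2)$, hence connected. So $p_g$ is the number of independent sections of a line bundle of degree one on $E$, which is $1$.

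(d) We compute $H^3(\cX)=H^3(X_0)$ by the Mayer--Vietoris spectral sequence of the closed cover by the $V_i$. The only nonzero $E_1$-terms of total degree $3$ are $\bigoplus_i H^3(V_i)$ and $\bigoplus_C H^2(C)$, where $C$ runs over the double curves. Since $D'\sim D$ is ample, it meets every double curve of $D$. By Lemma \ref{lem_pencil}(iii), the differential
\[d_1:\bigoplus_iH^2(V_i)\to\bigoplus_C H^2(C)\]
is then onto. Hence $H^3(X_0)$ embeds in $\bigoplus_iH^3(V_i)=\bigoplus_iH^3(D_i)\cong\Z^4$.
\end{proof}

\section{The local theorem fails over \texorpdfstring{$\Z$}{Z}}\label{sec_local}

\subsection{A parity obstruction}
Let $a,a'\in H^1(E)$ be the classes of $d\operatorname{Re}z$ and $d\operatorname{Im}z$, so that $\int_Ea\cup a'=1$. On $E'$ the periods of $a$ are $2$ and $0$, so $a$ becomes divisible by $2$ there. We omit $\pi^*$ from the notation.

Consider any semistable family of surfaces with a holomorphic map $\pi:\cX\to E$ satisfying (a) and (b) of Proposition \ref{prop_family}. By (b), we can write $a|_{V_i}=2b_i$ with $b_i\in H^1(V_i)$. Define
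\[\beta=\sum_i j_i(b_i)\in H^3(\cX,\cX^*).\]
By \eqref{eq_mu},
\begin{equation}\label{eq_half}
2\beta=\mu\cup a.
\end{equation}

\begin{lemma}\label{lem_parity}
If $\xi\in H^2(\cX^*)$ satisfies $\delta\xi=\beta$, then $\xi|_{X_t}$ is invariant and is not the restriction of a class in $H^2(\cX)$.
\end{lemma}

\begin{proof}
Invariance follows from \eqref{eq_Wang}. Suppose that $\xi|_{X_t}=\eta|_{X_t}$ with $\eta\in H^2(\cX)$. By \eqref{eq_Wang} and (a),
\[\xi-\eta|_{\cX^*}=\theta\cup c\qquad\text{for some }c\in H^1(E).\]
Applying $\delta$ gives $\beta=\mu\cup c$. With \eqref{eq_half}, this gives $\mu\cup(a-2c)=0$. Now multiply by $a'\cup h$, where $h\in H^2(\cX)$ is a relatively ample class, and use \eqref{eq_int}:
\[
0=\int_{X_t}(a-2c)\cup a'\cup h=d\int_E(a-2c)\cup a'.
\]
Here $d>0$ is the degree of $h$ on a general fiber of $X_t\to E$. But the last integral is odd, a contradiction.
\end{proof}

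\subsection{Proof of Theorem \ref{thm_main}}
Take the family of Proposition \ref{prop_family}. Its smooth fibers have the required invariants by (c). The class $\mu=\delta\theta$ maps to zero in $H^2(\cX)$. So \eqref{eq_half} shows that the image of $\beta$ in $H^3(\cX)$ is killed by $2$, and by (d) this image is zero. By \eqref{eq_pair}, we have $\beta=\delta\xi$ for some $\xi\in H^2(\cX^*)$. By Lemma \ref{lem_parity}, the class $\xi|_{X_t}$ is invariant and does not lift to $H^2(\cX)$. \qed

\section{The global theorem fails over \texorpdfstring{$\Z$}{Z}}\label{sec_global}

To obtain a globally invariant class, we use two fibers satisfying (b) and let their residues cancel. Rescale $w$ so that $\pm1$ and $\pm i$ are not among its critical values, and consider on $P$ the function
\[
g=\phi(w(z))\,\phi(x)\,\phi(y),\qquad \phi(s)=\frac{s^2-1}{s^2+1}.
\]
Upstairs its zeros and poles are again simple and lie along slices. Lemma \ref{lem_pencil} gives a morphism $g:\cY\to\PP^1$. Put $\cY^*=g^{-1}(\C^*)$.

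\begin{proposition}\label{prop_global}
There is a class $\xi\in H^2(\cY^*)$ such that, for small $t\neq0$, the restriction $\alpha=\xi|_{Y_t}$ is a divisor class that does not extend to $g^{-1}(\Delta)$, where $\Delta$ is a small disk about $0$.
\end{proposition}

\begin{proof}
The smooth fibers are ample divisors in $P$, so (a) holds as before. Each component of the divisor of $g$ on $P$ is a fiber of $\pi$ or a copy of $E'\times\PP^1$ projecting to $E$ through $E'$. So (b) holds for both $Y_0$ and $Y_\infty$. By excision, we get classes $\mu_0,\mu_\infty\in H^2(\cY,\cY^*)$ and $\beta_0,\beta_\infty\in H^3(\cY,\cY^*)$ supported on these two fibers. If $\theta\in H^1(\cY^*)$ is the pullback of the generator of $H^1(\C^*)$, then $\delta\theta=\mu_0-\mu_\infty$. Hence \eqref{eq_half} gives
\begin{equation}\label{eq_global}
2(\beta_0-\beta_\infty)=\delta(\theta\cup a).
\end{equation}
So the image of $\beta_0-\beta_\infty$ in $H^3(\cY)$ is killed by $2$. The group $H^3(\cY)$ is torsion-free, since $H^3(P)$ is, and blowing up a smooth curve $Z$ adds a summand $H^1(Z)$. Therefore $\beta_0-\beta_\infty=\delta\xi$ for some $\xi\in H^2(\cY^*)$. By Lemma \ref{lem_parity}, $\alpha$ does not extend to $g^{-1}(\Delta)$.

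By \eqref{eq_global}, the class $2\xi-\theta\cup a$ extends to $\cY$. Its restriction to $Y_t$ is $2\alpha$. Since $H^2(\cY,\OO_\cY)=H^2(P,\OO_P)=0$, the class $\alpha$ has type $(1,1)$, and so it is a divisor class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_global}]
It remains to make the other singular fibers semistable without changing the family near $0$. By Lemma \ref{lem_pencil}(ii), the critical points of $g$ on $\cY^*$ lie in the open subset of $P$ where $g$ is regular and nonzero. There $\log g$ is locally a sum of three functions of separate variables. Their critical points are nondegenerate, because $\phi$ has degree two on $\PP^1$ and $\phi\circ w$ has degree two on $E$. So the critical points of $g$ on $\cY^*$ are nondegenerate.

Let $B\to\PP^1$ be a connected double cover whose branch locus lies in $\C^*$ and contains all critical values in $\C^*$. The singular points of $\cY\times_{\PP^1}B$ have the form $u_1^2+u_2^2+u_3^2=s^2$, with $s$ a coordinate on $B$. Blow them up to get a smooth projective threefold $\cX\to B$. The function $s$ vanishes to order one on each exceptional quadric, and this quadric meets the rest of the fiber transversally along a conic. So all fibers are reduced and SNC.

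The pullback of $\xi$ is defined on the union of all smooth fibers of $\cX\to B$, so $\alpha$ is globally invariant. Near a point of $B$ over $0$, the family is isomorphic to $g^{-1}(\Delta)\to\Delta$. Hence $\alpha$ does not extend to $\cX$.
\end{proof}

\appendix
\section{The dual complex}\label{sec_dual}

\subsection{Proof of Proposition \ref{prop_dual}}
We use the spectral sequence of nearby cycles
\[E_2^{p,q}=H^p(X_0,\Psi^q)\Rightarrow H^{p+q}(X_t),\]
whose edge map $H^2(X_0)\to H^2(X_t)$ is the restriction map $r$. For a semistable family,
\[\Psi^0=\Z_{X_0},\qquad \Psi^1\cong\Big(\bigoplus_i\Z_{V_i}\Big)\Big/\Z_{X_0},\qquad\Psi^2\cong\textstyle\bigwedge^2\Psi^1;\]
see for instance \cite[\S1]{AO20}. There is an exact sequence
\[0\to E_\infty^{1,1}\to\operatorname{coker}r\to E_\infty^{0,2}\to0,\]
in which $E_\infty^{1,1}\subset H^1(X_0,\Psi^1)$ and $E_\infty^{0,2}\subset H^0(X_0,\Psi^2)$. The last group is torsion-free, so the torsion of $\operatorname{coker}r$ embeds in $H^1(X_0,\Psi^1)$.

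Write $V_{ij}$ and $V_{ijk}$ for the double and triple intersections. The Mayer--Vietoris resolution of $\Z_{X_0}$ gives
\[0\to\Psi^1\to\bigoplus_{i<j}\Z_{V_{ij}}\to\bigoplus_{i<j<k}\Z_{V_{ijk}}\to0.\]
On global sections, the right-hand map is the cellular coboundary $C^1(\Gamma)\to C^2(\Gamma)$. We obtain an exact sequence
\[0\to H^2(\Gamma)\to H^1(X_0,\Psi^1)\to\bigoplus_{i<j}H^1(V_{ij}),\]
whose last term is torsion-free. So the torsion of $\operatorname{coker}r$ embeds in $H^2(\Gamma)$. By Theorem \ref{thm_Q}, the subgroup $H^2(X_t)^T/\operatorname{im}r$ of $\operatorname{coker}r$ is torsion. Finally, $H^2(\Gamma)$ and $H_1(\Gamma)$ have isomorphic torsion subgroups. \qed

\medskip
For the family \eqref{eq_f}, the six slices over $D$ have the boundary of an octahedron as dual complex, and $\iota$ acts on it antipodally. Thus $\Gamma=\mathbb{RP}^2$, and the cokernel in Theorem \ref{thm_main} is exactly $\Z/2$.

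\subsection{Comparison with the original family}

\begin{corollary}\label{cor_AGZ}
Let $\cX\to\Delta$ be a semistable family of surfaces. Let $\cE\to\Delta$ be an elliptic surface whose only singular fiber lies over $0$ and has type $I_m$, $m\ge1$. Suppose that a meromorphic map $\sigma:\cE\dashrightarrow\cX$ over $\Delta$ is holomorphic over $\Delta^*$ and induces an isomorphism $H_1(E_t)\cong H_1(X_t)$. Then \textup{LICT}$_\Z$ holds for $\cX$ in degree $2$.
\end{corollary}

\begin{proof}
The group $\pi_1(\cX^*)$ surjects onto $\pi_1(\cX)$. It is generated by $\pi_1(X_t)$ and a loop around a small disk transverse to $X_0$, and this loop is trivial in $\cX$. Hence $H_1(E_t)\cong H_1(X_t)\to H_1(\cX)$ is onto. This map factors through $H_1(\cE)\cong\Z$, because $\sigma$ is defined off finitely many points, and removing them does not change $H_1(\cE)$. So $H_1(\cX)=H_1(X_0)$ is cyclic, and so is its quotient $H_1(\Gamma)$.

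In a semistable family, $H^1(\Gamma,\Q)=0$ if and only if the monodromy on $H^1(X_t,\Q)$ is trivial \cite[\S4]{Mor84}. Here that monodromy is nontrivial, since $m\geq 1$. Thus $H_1(\Gamma)\cong\Z$, and Proposition \ref{prop_dual} applies.
\end{proof}

The smooth fibers in \cite{AGZ} are elliptic surfaces $S_t\to E_t$ with a zero section and with $H_1(S_t)\cong\Z^2$. The base curves $E_t$ degenerate to a fiber of type $I_2$ \cite[Lemma 6.3]{AGZ}, which becomes $I_{2k}$ after a base change of degree $k$. The zero sections give a map $\sigma$ as in Corollary \ref{cor_AGZ}: the induced map $H_1(E_t)\to H_1(S_t)$ is a split injection between free groups of rank two, hence an isomorphism. So every semistable reduction of that family satisfies LICT$_\Z$ in degree $2$.

The gap is at the start of the proof of \cite[Theorem 7.9]{AGZ}. There, surjectivity of the specialization map is taken to imply surjectivity on transcendental lattices. But the specialization map has a kernel, which contains the classes of the components of the central fiber. A surjection of integral Hodge structures with nonzero kernel need not be onto on transcendental parts. For example, if $Y$ is a projective K3 surface with transcendental lattice $T_Y$, the surjection $H^2(Y)\to H^2(Y)/NS(Y)=T_Y^\vee$ restricts to the inclusion $T_Y\subset T_Y^\vee$.

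\end{document}
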